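\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\title{A short proof of Sch\"urmann's Verdier-type Riemann-Roch theorem for
Chern-Schwartz-MacPherson classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sch\"urmann expressed the failure of Verdier's Riemann-Roch formula for
Chern-Schwartz-MacPherson classes along a regular embedding by vanishing cycles on the
normal bundle. We prove his theorem directly from the two defining properties of these
classes, without quoting any specialization or Riemann-Roch theorem for them. We resolve
singularities before deforming to the normal cone. The deformation is then a family of
graphs in a line bundle, and both sides of the formula can be written down. One argument
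covers Chow groups and Borel-Moore homology, and it extends to non-compact analytic spaces.
\end{abstract}

\section*{Introduction}

The Chern-Schwartz-MacPherson transformation $c_*:F(Y)\to H_*(Y)$ is a homomorphism from
constructible functions to homology such that
\begin{equation}\label{axioms}
c_*f_*=f_*c_*\ \text{ for $f$ proper,}\qquad
c_*(1_V)=c^*(TV)\cap[V]\ \text{ for $V$ smooth.}
\end{equation}
For its existence see \cite{M}, \cite[Ex.~19.1.7]{Ful} and, for analytic spaces, \cite{Kw}.
We use no other property of $c_*$. As in \cite{Sch}, there are two contexts:
\begin{itemize}
\item separated schemes of finite type over $\C$, with $H_*$ the Chow group or
Borel-Moore homology $H^{BM}_*(\cdot,\Z)$;
\item complex analytic spaces, with $H_*=H^{BM}_*(\cdot,\Z)$. Here the ambient space $Y$
is assumed compact until Section~\ref{sec:noncompact}.
\end{itemize}

Let $i:X\hookrightarrow Y$ be a regular embedding, with normal bundle $\pi:N\to X$ and zero
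section $k:X\to N$. The analogue of Verdier's Riemann-Roch theorem \cite{V1} would be the
commutativity of
\[\begin{CD}
F(Y) @>c_*>> H_*(Y)\\
@Vi^*VV @VV{c^*(N)^{-1}\cap\, i^*}V\\
F(X) @>>c_*> H_*(X)\,.
\end{CD}\]
This fails in general. For $Y$ smooth, the defect at $1_Y$ is, up to sign, the Milnor class
of $X$, which Parusi\'nski and Pragacz computed for hypersurfaces \cite{PP}. The general
defect is described by the following maps (the first two are recalled in
Section~\ref{sec:sp}):
\begin{itemize}
\item $Sp=Sp_{X\backslash Y}:F(Y)\to F(N)$ is Verdier's specialization \cite{V3}.
\item $sp:H_*(Y)\to H_*(N)$ is the specialization in homology. The Gysin map is by
definition $i^*=k^*\circ sp$, where $k^*$ inverts the isomorphism $\pi^*:H_*(X)\to H_*(N)$.
\item $\Phi_i=Sp-\pi^*i^*:F(Y)\to F(N)$ gives the generalized vanishing cycles.
\end{itemize}

\begin{thm}[Sch\"urmann {\cite[Thm.~0.1]{Sch}}]\label{thm:main}
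In either context, for every regular embedding $i:X\hookrightarrow Y$ and every
$\alpha\in F(Y)$,
\[
c^*(N)^{-1}\cap i^*c_*(\alpha)-c_*(i^*\alpha)
=c^*(N)^{-1}\cap k^*c_*\bigl(\Phi_i(\alpha)\bigr)\quad\text{in }H_*(X).
\]
\end{thm}

As observed in \cite{Sch}, it is enough to prove
\begin{align}
c_*\bigl(Sp(\alpha)\bigr)&=sp\bigl(c_*(\alpha)\bigr)
&&\text{for }\alpha\in F(Y),\label{spec}\\
c_*(\pi^*\beta)&=\pi^*\bigl(c^*(N)\cap c_*(\beta)\bigr)
&&\text{for }\beta\in F(X).\label{bundle}
\end{align}
Indeed, put $\beta=i^*\alpha$, subtract (\ref{bundle}) from (\ref{spec}), and apply
$c^*(N)^{-1}\cap k^*$.

\medskip
In \cite{Sch}, formula (\ref{bundle}) is taken from Yokura's Riemann-Roch theorem for smooth
morphisms \cite{Y}. The difficulty lies in (\ref{spec}). It is deduced there from the
specialization theorem for arbitrary one-parameter families, applied to the deformation
$M\to\C$ to the normal cone. That theorem is due to Verdier \cite[Thm.~5.1]{V2}, who
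requires the family to be compactifiable. For Chow groups there is also a proof by
Lagrangian cycles \cite{Ken,Sab}. The shortest route we know in the literature uses, in the
algebraic case, Aluffi's proof of Verdier's theorem \cite[Thm.~3.3]{Al2}. On this route one
resolves $M$ together with its special fibre, and identifies the function that Aluffi
defines on the resolution with the nearby cycles. One must then still relate Chern classes
on $M$ to Chern classes on its general fibre $Y$, by a second use of Riemann-Roch for smooth
morphisms.

We resolve first and deform afterwards. Both sides of (\ref{spec}) commute with proper maps
of pairs, so it suffices to treat the complement of a normal crossing divisor $\{s=0\}$ in a
manifold. Then $M$ is the family of graphs of the sections $s/t$ of a line bundle, and
(\ref{spec}) becomes the one-line identity (\ref{final}) below. No theorem on Chern classes
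in families is needed: $M$ is neither resolved nor compactified, and $c_*$ is never applied
on $M$. This also lets us remove the compactness hypothesis in
Section~\ref{sec:noncompact}, as expected in \cite[Rem.~1.1]{Sch}.

\medskip
The individual calculations have earlier sources, and our contribution is this shorter way
of using them. The Chern class calculation is the one in the proof of
\cite[Thm.~3.3]{Al2}, moved from the divisor to its normal line bundle; Aluffi traces his
construction to \cite[\S5]{V2}. Lemma~\ref{lem:push} is known \cite{V1,V3}, and so is
Lemma~\ref{lem:log} \cite{Al1}. The Milnor fibres in Lemma~\ref{lem:nc} are essentially
those of A'Campo \cite{AC}. Van Proeyen and Veys \cite[Thm.~3.2]{VV} already used a
principalization of $X$ to compute the monodromy of Verdier's specialization off the zero
section. Our proof of (\ref{bundle}) is Yokura's, in the case of a vector bundle. All these
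steps are proved below.

\section{Specialization to the normal cone}\label{sec:sp}

The group $F(Y)$ consists of the finite (for analytic spaces, locally finite) integer
combinations of indicator functions $1_Z$ of closed algebraic (analytic) subsets. One has
$f^*\alpha=\alpha\circ f$, and $f_*(1_Z)(y)=\chi(Z\cap f^{-1}(y))$ for $f$ proper.

In this section $i:X\hookrightarrow Y$ is any closed subspace, with ideal sheaf $I$.
Inverse images of $X$ are scheme-theoretic. We call $(W,D)$ a \emph{normal crossing pair}
if $W$ is smooth of pure dimension and $D=\sum_{j=1}^r m_jD_j$, where $r\ge0$, $m_j>0$, and
the $D_j$ are smooth hypersurfaces meeting transversally. Besides (\ref{axioms}) and
elementary intersection theory, we quote two standard facts. Neither involves Chern classes.
\begin{itemize}
\item {\bf resolution} \cite{Hi,AHV,W}: Let $Z\subset Y$ be closed and irreducible, with
$Z\not\subset X$. There is a proper map $f:W\to Z$, which is an isomorphism over a dense
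Zariski open subset, such that $(W,f^{-1}X)$ is a normal crossing pair.
\item {\bf nearby cycles} \cite[\S\S3--4]{V2}, \cite{SchB}: For a morphism $h:M\to\C$ there
is a homomorphism $\psi_h:F(M)\to F(h^{-1}(0))$ with
\[
\psi_h(1_Z)(x)=\chi\bigl(Z\cap B_\epsilon(x)\cap\{h=\delta\}\bigr),
\qquad 0<\delta\ll\epsilon\ll1,
\]
where $B_\epsilon(x)$ is a closed ball in any local analytic embedding. For $g:M'\to M$
proper, proper base change gives $\psi_h\,g_*=g_*\,\psi_{h\circ g}$.
\end{itemize}

The deformation to the normal cone \cite[Ch.~5]{Ful} is
\[
M=\operatorname{Spec}\,\cO_Y[t,I/t],\qquad
\cO_Y[t,I/t]\subset\cO_Y[t,t^{-1}],
\]
with the analytic spectrum in the analytic context. It is the open part of the blow-up of
$Y\times\C$ along $X\times\{0\}$ on which $t$ generates the exceptional ideal. Write
$p:M\to Y$ for the projection and $h:M\to\C$ for the function $t$. Then
$h^{-1}(\C^*)=Y\times\C^*$, and $h^{-1}(0)$ is the normal cone $C=C_XY$, which is $N$ for a
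regular embedding. By definition
\[
Sp=\psi_h\circ p^*:F(Y)\to F(C).
\]

The map $sp:H_*(Y)\to H_*(C)$ is defined as follows.
\begin{itemize}
\item {\bf Chow groups} \cite[\S5.2]{Ful}: Extend $a\times[\C^*]$ to a class on $M$, and
intersect it with the principal divisor $C$.
\item {\bf Borel-Moore homology:} Take the boundary of $a\times[(0,\infty)]$ for the
decomposition $h^{-1}([0,\infty))=C\sqcup(Y\times(0,\infty))$, with the sign that makes
$sp$ the identity when $X=Y$. This is the dual of the generization map
$R\Gamma_c(C,\Z)\to R\Gamma_c(Y,\Z)$ used in \cite{Sch}.
\end{itemize}
Intersection with a divisor and the boundary map both commute with proper push forward and
with Chern classes of vector bundles. In particular
\begin{equation}\label{cap}
sp(\gamma\cap a)=\gamma\cap sp(a)
\end{equation}
for any polynomial $\gamma$ in Chern classes of bundles on $Y$. Here and below we omit
pullbacks of such classes from the notation.

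\begin{lem}\label{lem:push}
Let $f:Y'\to Y$ be proper and $X'=f^{-1}X$. The induced map $C(f):C_{X'}Y'\to C_XY$ is
proper, and
\[
Sp\circ f_*=C(f)_*\circ Sp,\qquad sp\circ f_*=C(f)_*\circ sp .
\]
\end{lem}

\begin{proof}
Since $I$ generates the ideal of $X'$, the deformation space $M'$ of $(Y',X')$ is closed in
$M\times_YY'$. So the induced map $g:M'\to M$ is proper. It is $f\times id$ over $\C^*$ and
$C(f)$ over $0$. This gives the formula for $sp$. For $\alpha\in F(Y')$, the functions
$p^*f_*\alpha$ and $g_*(p')^*\alpha$ agree over $\C^*$, so they have the same nearby
cycles. Now use $\psi_h\,g_*=g_*\,\psi_{h\circ g}$.
\end{proof}

\begin{lem}\label{lem:gen}
The group $F(Y)$ is generated by $i_*F(X)$ and the functions $f_*1_{W\setminus D}$, where
$f:W\to Y$ is proper and $(W,D)=(W,f^{-1}X)$ is a normal crossing pair.
\end{lem}

\begin{proof}
Consider $1_Z$ with $Z$ irreducible, and use induction on $\dim Z$. If $Z\subset X$, then
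$1_Z\in i_*F(X)$. Otherwise take a resolution $f:W\to Z$ as above. Then
$1_Z-f_*1_{W\setminus D}$ is supported on a closed subset of smaller dimension.
\end{proof}

\begin{lem}\label{lem:log}
Let $E_1,\dots,E_r$ be smooth hypersurfaces meeting transversally in a smooth space $V$,
and put $e_j=c^1(\cO(E_j))$. Then
\[
c_*\bigl(1_{V\setminus\bigcup E_j}\bigr)=\frac{c^*(TV)}{\prod_j(1+e_j)}\cap[V].
\]
\end{lem}

\begin{proof}
The intersection $\bigcap_{j\in J}E_j$ is smooth with normal bundle
$\bigoplus_{j\in J}\cO(E_j)$. So (\ref{axioms}) gives
\[
c_*\Bigl(\prod_{j\in J}1_{E_j}\Bigr)=c^*(TV)\prod_{j\in J}\frac{e_j}{1+e_j}\cap[V].
\]
Expand $\prod_j(1_V-1_{E_j})$ and use $1-\frac{e}{1+e}=\frac1{1+e}$.
\end{proof}

Now let $(Y,X)=(W,D)$ be a normal crossing pair, with $\dim W=n$. Let $L$ be the line bundle
$\cO(D)$ and $s$ its canonical section. Locally $s$ is not a zero divisor, so
$\cO_W[t,s/t]=\cO_W[t,v]/(tv-s)$, and $v=s/t$ transforms as the fibre coordinate of $L$.
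Thus
\[
M=\{tv=s\}\subset L\times\C,\qquad C=L|D .
\]
This is MacPherson's description of the deformation by graphs \cite[Rem.~5.1.1]{Ful}. Put
$L_j=L|D_j$. Let $L_j^\circ$ be the complement in $L_j$ of the zero section and of the
$L_l$ with $l\ne j$.

\begin{lem}\label{lem:nc}
One has $Sp(1_{W\setminus D})=\sum_j m_j1_{L_j^\circ}$ and $sp[W]=\sum_j m_j[L_j]$.
\end{lem}

\begin{proof}
Let $x\in C$ lie on exactly $L_1,\dots,L_q$, after renumbering. Choose analytic coordinates
$z$ on $W$ and a trivialization of $L$ such that
\[
M=\{z_1^{m_1}\cdots z_q^{m_q}=tv\},\qquad x=(z,v,t)=(0,v_0,0).
\]
Put $A=M\cap B_\epsilon(x)\cap\{t=\delta\}$ and $A'=A\cap\{z_1\cdots z_q=0\}$. These sets
are compact and semialgebraic, and
\[
Sp(1_{W\setminus D})(x)=\chi(A)-\chi(A')=\chi_c(A\setminus A').
\]

Suppose $x\in L_1^\circ$, that is, $q=1$ and $v_0\neq0$. Then $A'$ is empty. The functions
$\zeta=z_1v^{-1/m_1},z_2,\dots,z_n,v$ are coordinates on $M$ near $x$, and
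$h=\zeta^{m_1}$. In these coordinates the Milnor fibre consists of $m_1$ balls, so the
value at $x$ is $m_1$.

In the remaining cases let the unit circle act by
\[
(z_1,v)\mapsto(\lambda z_1,\lambda^{m_1}v)\ \text{ if }v_0=0,\quad\text{or}\quad
(z_1,z_2)\mapsto(\lambda^{m_2}z_1,\lambda^{-m_1}z_2)\ \text{ if }q\ge2,
\]
fixing the other coordinates. This action preserves $A$ and $A'$. For every large prime
$\ell$, the $\ell$-th roots of unity act freely on $A\setminus A'$, because $z_1\neq0$
there. So every large prime divides $\chi_c(A\setminus A')$, and the value at $x$ is $0$.

Finally, $sp[W]$ is a top-dimensional class on $C$. Its coefficient along $L_j$ can be read
off near a point of $L_j^\circ$, where $h=\zeta^{m_j}$. There $h$ vanishes to order $m_j$,
and $h^{-1}([0,\infty))$ consists of $m_j$ half-spaces with boundary $L_j$. So the
coefficient is $m_j$ in both homology theories.
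\end{proof}

We can now prove (\ref{spec}).

\begin{thm}\label{thm:spec}
For every closed subspace $X\subset Y$, one has $c_*\circ Sp=sp\circ c_*$ as maps
$F(Y)\to H_*(C_XY)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:push} and (\ref{axioms}), the identity for a function $\alpha$ on
$(Y',f^{-1}X)$ implies the identity for $f_*\alpha$ on $(Y,X)$. For the pair $(X,X)$ we have
$M=X\times\C$, and both specializations are the identity map. So the theorem holds on
$i_*F(X)$. By Lemma~\ref{lem:gen}, it remains to treat $1_{W\setminus D}$ for a normal
crossing pair $(W,D)$.

Put $d_j=c^1(\cO(D_j))$, $d=c^1(L)$ and $\gamma=c^*(TW)/\prod_j(1+d_j)$.
Lemma~\ref{lem:log} on $W$ gives
\[
c_*(1_{W\setminus D})=\gamma\cap[W].
\]
The manifold $L_j$ has $c^*(TL_j)=c^*(TW)(1+d)/(1+d_j)$. We obtain $L_j^\circ$ from it by
removing transversal hypersurfaces with classes $d$ (the zero section) and $d_l$ for
$l\neq j$. So in Lemma~\ref{lem:log} on $L_j$ the factor $1+d$ cancels, and
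\[
c_*(1_{L_j^\circ})=\gamma\cap[L_j].
\]
Push this forward to $C$. By Lemma~\ref{lem:nc} and (\ref{cap}),
\begin{equation}\label{final}
c_*\bigl(Sp(1_{W\setminus D})\bigr)=\gamma\cap\sum_j m_j[L_j]
=\gamma\cap sp[W]=sp\bigl(c_*(1_{W\setminus D})\bigr).
\end{equation}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of (\ref{bundle})]
By Lemma~\ref{lem:gen} for the pair $(X,\emptyset)$, we may assume $\beta=f_*1_W$ with $W$
smooth and $f:W\to X$ proper. Let $\rho:E\to W$ be the bundle $f^*N$, and $g:E\to N$ the
induced proper map. Then $\pi^*\beta=g_*1_E$ and $c^*(TE)=c^*(N)\,c^*(TW)$. By
(\ref{axioms}), the base change rule $g_*\rho^*=\pi^*f_*$ and the projection formula,
\[
c_*(\pi^*\beta)=g_*\rho^*\bigl(c^*(N)\,c^*(TW)\cap[W]\bigr)
=\pi^*\bigl(c^*(N)\cap c_*(\beta)\bigr).\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\section{Non-compact analytic spaces}\label{sec:noncompact}

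Compactness served above only to make certain families of components finite. Consider now
Hausdorff complex analytic spaces of finite dimension with countable topology. As in
\cite{Sch}, we take $c_*$ with the properties (\ref{axioms}) as given for analytic spaces.
The resolution statement still holds, except that the divisor $f^{-1}X$ has a locally
finite family of components \cite{AHV,W}.

\begin{thm}
Theorems~\ref{thm:main} and~\ref{thm:spec} hold for all such spaces $Y$.
\end{thm}

\begin{proof}
In the definition of a normal crossing pair, allow $W$ and the $D_j$ to have infinitely many
connected components, and allow $m_j$ to be a locally constant positive function on $D_j$.
The number $r$ remains finite. Three adjustments are needed.

First, the resolution can be chosen with $r\le n=\dim W$. Let $S_q$ be the set where at
least $q$ branches of $D$ meet. Blow up $S_n$, and then the strict transforms of
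$S_{n-1},\dots,S_2$ in turn. Let $D_1$ be the strict transform of $D_{red}$. For $q\geq2$,
let $D_q$ be the strict transform of the exceptional divisor created from $S_q$. Locally
this is the toric modification given by the barycentric subdivision of an orthant, and
$D_q$ corresponds to the barycentres of the $q$-dimensional faces. No two of these lie in a
common cone. Hence $D_1,\dots,D_n$ are smooth and transversal.

Second, Lemma~\ref{lem:gen} remains true, with finite sums of generators. Let $\alpha$ be
supported on a closed analytic set of dimension $n$. After subtracting $i_*i^*\alpha$, we
may assume that $\alpha$ vanishes on $X$. Let $Z_a$ be the $n$-dimensional irreducible
components of this set, and $b_a$ the generic value of $\alpha$ on $Z_a$. Note that $b_a=0$
if $Z_a\subset X$. Let $W^{\pm}$ be the disjoint union, over all $a$ with $\pm b_a>0$, of
$|b_a|$ copies of a resolution of $Z_a$ as in the first step. The maps $f^\pm:W^\pm\to Y$
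are proper, because the family $(Z_a)$ is locally finite. With $D^\pm=(f^\pm)^{-1}X$, the
function
\[
\alpha-f^+_*1_{W^+\setminus D^+}+f^-_*1_{W^-\setminus D^-}
\]
is supported in dimension less than $n$, and we conclude by induction.

Third, let $L_j'$ be the disjoint union of the components of $L_j$, each repeated according
to its multiplicity. Let $\nu_j:L_j'\to C$ be the natural proper map, and put
$U_j=\nu_j^{-1}(L_j^\circ)$. The proof of Lemma~\ref{lem:nc} is local, and now gives
\[
Sp(1_{W\setminus D})=\sum_{j=1}^r\nu_{j*}1_{U_j},\qquad
sp[W]=\sum_{j=1}^r\nu_{j*}[L_j'].
\]
Lemma~\ref{lem:log} on $L_j'$ gives $c_*(1_{U_j})=\gamma\cap[L_j']$, and (\ref{final})
follows as before, with $\nu_{j*}[L_j']$ in place of $m_j[L_j]$. The rest of
Section~\ref{sec:sp} is unchanged.
\end{proof}

In particular, taking $Y$ smooth and $\alpha=1_Y$, the formula of \cite{Sch} for the Milnor
class holds for local complete intersections in non-compact complex manifolds.

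\end{document}
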